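\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb}
\newtheorem{Thm}{Theorem}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Coro}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Exa}[Thm]{Example}
\def\R{\mathbb{R}}\def\Z{\mathbb{Z}}\def\C{\mathbb{C}}\def\Q{\mathbb{Q}}
\def\HH{\mathbb{H}}\def\tri{\mathcal{T}}\def\cH{\mathcal{H}}
\def\cL{\mathcal{L}}\def\cF{\mathcal{F}}\def\bd{\partial}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Alt}{Alt}

\begin{document}
\title{Manifolds with strongly essential triangulations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a closed connected 3--manifold has a strongly essential
one-vertex triangulation if and only if it is not $S^3$ or a lens space
$L(p,1)$ with $p\ne4$. A compact connected orientable 3--manifold with
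non-empty boundary and infinite fundamental group has a strongly essential
ideal triangulation if and only if it is not a handlebody or an interval
bundle over a closed surface.

We also construct strongly essential triangulations in every dimension
$n\ge3$, for closed PL manifolds whose fundamental group has an element of
infinite order and for cusped hyperbolic manifolds.
\end{abstract}
\maketitle

\section{Introduction}

Distinct geodesic edges in a hyperbolic manifold are never homotopic relative
to their ends. This property makes sense without any geometry, and one can ask
which manifolds have a triangulation enjoying it. Following Hodgson,
Rubinstein, Segerman and Tillmann \cite{HRST}, a one-vertex or ideal
triangulation is \emph{essential} if no edge is homotopically trivial, and
\emph{strongly essential} if also no two edges are homotopic. The definitions
are recalled in \S\ref{sec:prelim}.

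Strongly essential triangulations are constructed in \cite{HRST} for closed
Haken 3--manifolds, and from metrics of constant curvature. For cusped
hyperbolic 3--manifolds, a recent preprint of Ge \cite{Ge} even provides
geometric triangulations. Kalelkar, Schleimer and Segerman \cite{KSS} settled
the existence of \emph{essential} triangulations for 3--manifolds with infinite
fundamental group: there is an essential ideal triangulation exactly when the
universal cover has infinitely many boundary components. Their theorem does
not control parallel edges.

Our main result answers the question for all closed connected 3--manifolds,
including reducible and non-orientable ones. Such a manifold has a strongly
essential one-vertex triangulation if and only if it is not $S^3$ or $L(p,1)$
with $p\neq4$ (Theorem~\ref{thm:main}).

The principal construction works in each dimension $n\ge3$, and for a closed
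manifold it only requires an element of infinite order in the fundamental group
(Theorem~\ref{thm:closed}). We take from \cite{KSS} the plan of starting with
many vertices and identifying each extra vertex with one that is far away in
the universal cover. The new ingredient is a stack of layered tori whose edge
lengths grow like the Fibonacci numbers. It supplies distant vertices while
using so few homotopy classes that they can be moved through the manifold
without creating parallel edges.

For finite fundamental groups, the existence statement comes from the convex
hull argument of \cite{An,Gu,HRST}, and the difficulty is to exclude $L(p,1)$.
This would follow from the conjecture that $L(p,1)$ requires $p-3$ tetrahedra,
which is known for even $p$ by Jaco, Rubinstein and Tillmann \cite{JRT} and for
multiples of three by Hobkirk and Spreer \cite{HS}. We treat all odd $p$ by a
signature argument that does not need the conjecture.

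In the last section, we show that for orientable 3--manifolds the criterion of
\cite{KSS} also characterises the existence of a strongly essential ideal
triangulation (Theorem~\ref{thm:ideal}). We also treat cusped hyperbolic
manifolds of all dimensions $n\ge3$. Together with Theorem~\ref{thm:closed},
this gives the triangulations of higher dimensional hyperbolic and flat
manifolds anticipated in \cite{HRST}. We do not settle the general case of
non-orientable 3--manifolds with boundary, nor that of closed manifolds of
dimension at least four with torsion fundamental group. (An infinite finitely
presented torsion group is announced in \cite{OA}.)

\section{Preliminaries}\label{sec:prelim}

Manifolds are connected, PL and of dimension $n\ge3$ unless stated otherwise.
In dimension three we use the Geometrisation Theorem; see \cite{AFW}.

\subsection{Triangulations}
Let $M$ be compact with non-empty boundary, and let $\widehat M$ be obtained by
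coning off each boundary component. A \emph{triangulation} of $\widehat M$
presents it as a finite union of $n$--simplices with their facets paired
affinely, so that the interior of each face embeds and the cone points are
vertices. The cone points are the \emph{ideal} vertices, and any others are
\emph{auxiliary}. If there are no auxiliary vertices, we have an \emph{ideal
triangulation} of $M$. A one-vertex triangulation of a closed manifold is
regarded as an ideal triangulation of the complement of an open ball.

\subsection{Classes of edges}
Write $G=\pi_1(M)$, and let $\Delta$ be the $G$--set of boundary components of
the universal cover $\widetilde M$. These are the ideal vertices of the lifted
triangulation. The action on lifted auxiliary vertices is free. For lifted
vertices $x,y$, the \emph{class} $[x,y]$ is the $G$--orbit of the unordered
pair $\{x,y\}$. It is \emph{trivial} if $x=y$. The class of an edge is that of
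the ends of any lift.

An ideal triangulation is \emph{essential} if all its edges have non-trivial
classes, and \emph{strongly essential} if in addition distinct edges have
distinct classes. Since $\widetilde M$ is simply connected, this agrees with
the definition by homotopies in \cite{HRST}. In the closed case $\Delta=G$, and
$[x,y]$ amounts to the set $\{x^{-1}y,y^{-1}x\}$. Note that an edge is allowed
to represent an element of order two.

\subsection{Coning}
Let $B$ be a PL $n$--ball assembled from distinct simplices of a triangulation
by some of its face pairings, and suppose that its interior embeds in
$\widehat M$. Let $z$ be a vertex of $\bd B$ whose star in $\bd B$ is an
embedded ball. To \emph{cone $B$ from $z$} is to replace $B$ by the cone from
$z$ over the complement in $\bd B$ of the open star of $z$. This is a ball with
the same boundary, so we again have a triangulation of $\widehat M$. The
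vertices and edges interior to $B$ disappear. There is one new edge from $z$ to
each vertex of $\bd B$ outside the star of $z$.

For instance, $B$ may be the star of an auxiliary vertex $w$ at which there is
no edge loop. In this case the operation \emph{crushes} the edge $zw$.

\section{Layered tori}

Let $v\in\Delta$ and $t\in G$. Put $v_a=t^av$ and $\cL=\{v_a: a\in\Z\}$. Call
distinct $y,y'\in\Delta$ \emph{partners} if $[v_a,y]=[v_a,y']$ for infinitely
many $a$.

\begin{Def}[Generic element]
An orientation-preserving element $t$ is \emph{generic} for $v$ if the
following hold.
\begin{enumerate}
\item[(G1)] The classes $[v_0,v_a]$, $a\ge0$, are distinct. We call them
\emph{linear}.
\item[(G2)] Let $y\in\Delta\setminus\cL$. Then $[v_a,y]$ is linear for only
finitely many $a$, and equals any given class for only finitely many $a$.
\item[(G3)] Each $y\in\Delta$ has only finitely many partners $y'$, and for none
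of them is $[y,y']$ linear.
\end{enumerate}
\end{Def}

By (G1) and (G2), elements of $\cL$ have no partners.

\begin{Thm}\label{thm:generic}
Let $M$ be a compact $n$--manifold with non-empty boundary, $n\ge3$. If some
$t\in G$ is generic for some $v\in\Delta$, then $M$ has a strongly essential
ideal triangulation.
\end{Thm}

\begin{proof}
We first build triangulations that have auxiliary vertices and contain an
arbitrarily deep stack of layers. We then use vertices from deep in the stack
to remove the auxiliary vertices one at a time.

\subsection{The layers}
Let $e_0,e_1$ be a basis of $\Z^2$ and put $e_{j+1}=e_j+e_{j-1}$. Define a
linear \emph{height} function $h$ by $h(e_0)=1$ and $h(e_1)=2$, so that the
$F_j=h(e_j)$ are Fibonacci numbers. For $j\ge1$, let $S_j$ be the nine-vertex
triangulation of $T=\R^2/3\Z^2$ with edge vectors $e_{j-1},e_j,e_{j+1}$. We pass
from $S_j$ to $S_{j+1}$ by nine diagonal flips, realised by layering the
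tetrahedra
\[
x+\{0,e_j,e_{j+1},e_{j+2}\},\qquad x\in\Z^2/3\Z^2 .
\]
These form \emph{layer $j$}. Let $\Theta$ be a simplex with vertices
$0,\dots,n-2$, and put
\[
E_D=(S_D\times\Theta)\ \cup\
\big((S_1\cup\text{layers }1,\dots,D-1)\times\bd\Theta\big).
\]
We call the first part the \emph{cap} and the second the \emph{stack}. Give each
product of simplices its staircase triangulation, ordering the vertices of the
first factor by height. An edge of $E_D$ then lifts to one joining points
$(x,c)$ and $(x',c')$ of $\Z^2\times\{0,\dots,n-2\}$ with
\begin{equation}\label{eq:edge}
x'-x\in\{0,e_0,e_1,\dots\},\qquad c\le c',
\end{equation}
and it is determined by this pair modulo $3\Z^2$.

To pass from $E_D$ to $E_{D+1}$, one replaces a ball in the sphere
$\bd(P\times\Theta)$ by the complementary ball, for each tetrahedron $P$ of
layer $D$. So every $E_D$ triangulates $E=T\times\Theta$, with the same
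simplicial boundary $S_1\times\bd\Theta$.

An embedded loop representing $t$ has a neighbourhood $S^1\times B^{n-1}$ in the
interior of $M$. Embed $E$ as the product of $S^1$ with a thickened unknotted
circle in $B^{n-1}$. Choose the coordinates on $T$ and a lift
$\R^2\times\Theta\to\widetilde M$ so that $x\in3\Z^2$ acts as $t^{h(x)/3}$. If
$n\ge4$, the complement of $E$ is connected and its fundamental group maps onto
$G$. If $n=3$, it has one component with this property, and the other is a
solid torus with core $t$.

\subsection{Offsets}
The \emph{type} of $(x,c)$ is $(x \bmod 3\Z^2,c)$. When $n=3$, we crush the edge
$\{0\}\times\Theta$ of the cap, and accordingly identify $(x,0)$ with $(x,1)$
for $x\in3\Z^2$, along with their types. Edges are still determined by their
pairs of ends, since two edges whose pairs become equal span a triangle with
the crushed edge. In all dimensions, the ends of an edge have distinct types.

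Let $\cF=\{0,\pm F_0,\pm F_1,\dots\}$. Choose an integer $g_\alpha$ for each
type $\alpha$, so that
\[
\ell(x,c)=\tfrac13\big(h(x)+g_{\mathrm{type}(x,c)}\big)
\]
is always an integer, and so that
\[
g_\beta-g_\alpha\notin\cF,\qquad
(g_\beta-g_\alpha)-(g_\delta-g_\gamma)\notin\cF-\cF
\]
whenever $\alpha\ne\beta$, $\gamma\ne\delta$ and
$(\alpha,\beta)\ne(\gamma,\delta)$. This is possible because these finitely many
linear forms are non-zero, and $\cF-\cF$ has only $O(\log^2R)$ elements in
$[-R,R]$. The choice has the following consequence.
\begin{enumerate}
\item[$(*)$] If $(x,c)$ and $(x',c')$ have distinct types and
$x'-x\in\{0,\pm e_0,\pm e_1,\dots\}$, then $\ell(x',c')-\ell(x,c)$ is non-zero and
determines this ordered pair modulo $3\Z^2$.
\end{enumerate}

\subsection{The initial triangulations}\label{initial}
Join each vertex of $E$ by an arc outside $E$ to the cone point below $v$, in
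such a way that the lift starting at $(x,c)$ ends at $v_{\ell(x,c)}$. When $n=3$,
the vertices facing the solid torus, other than the crushed vertex, are instead
joined through the solid torus to the crushed vertex. Any value of $\ell$ can be
achieved in this way, since the core represents $t$. By general position the
arcs form a tree.

Extend the triangulation of $\bd E$ to a simplicial triangulation of the closure
of $\widehat M\setminus E$, in which the union $L$ of $\bd E$, the tree and the
cone points is a subcomplex. Take two derived subdivisions relative to $L$. Then
$L$ is full, and each vertex outside $L$ spans a simplex with its neighbours in
$L$. Fill in $E_D$ and crush the edges of the tree one at a time, working away
from the cone point. Each step is allowed: the vertex being removed has no edge
loop, and by fullness the earlier steps leave the link of the edge unchanged.
Call the result $\tri_D$.

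The point $(x,c)$ has now become $v_{\ell(x,c)}$. By $(*)$ and (G1), the edges of
$E_D$ have distinct non-trivial classes. Let $\Lambda$ be the set of all these
classes, for all $D$. Every other edge has an auxiliary end. There is no loop
at an auxiliary vertex, and at most one edge between two of them. The edges from
a lifted auxiliary vertex to ideal vertices either number at most one, or lead
to the vertices of a single simplex of the stack. So all edges of $\tri_D$ have
distinct non-trivial classes. Moreover, (G3) shows that no two vertices of a
lifted simplex, and no two neighbours of a lifted auxiliary vertex, are
partners.

Let $\tri_\infty$ be the infinite complex with all the layers and no cap. Any
finite part of it lies in $\tri_D$ for large $D$, and the lifts of its simplices
and their vertices do not depend on $D$. Only finitely many simplices lie
outside the stack. The dual graph is connected if $n\ge4$, and has two
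components, one for each point of $\bd\Theta$, if $n=3$.

\subsection{The standard ray}
Put $P_j=x_j+\{0,e_j,e_{j+1},e_{j+2}\}$, where $x_1=0$ and
\[
x_{j+1}=x_j-e_{j+1}\ \text{ if }3\mid j\ \text{ (a \emph{left step})},\qquad
x_{j+1}=x_j\ \text{ otherwise (a \emph{right step}).}
\]
Then $P_j$ and $P_{j+1}$ share a triangle, whose vertices we write as $l,m,r$ in
order of increasing height. A right step drops the second lowest vertex of $P_j$
and adds a new highest vertex. A left step drops the second highest and adds a
new lowest vertex. The following facts are read off from the definition.
\begin{enumerate}
\item[(a)] All vertices of $P_1,\dots,P_j$ have heights in $I_j=[h(l),h(r)]$, and
these intervals exhaust $\R$.
\item[(b)] The height of the new vertex of $P_{j+1}$ is at distance $F_{j+1}$
from $I_j$. Its distances from $h(l),h(m),h(r)$ are $F_{j+1},F_{j+2},F_{j+3}$ in
some order.
\item[(c)] Each vertex belongs to only finitely many $P_j$. A vertex that ceases
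to be lowest is dropped at the next step, so $m$ and $r$ have never been lowest.
\end{enumerate}

Let $d=n-3$. To the triangle $lmr$ associate the lifted $(n-1)$--simplex
\[
(l,0),\dots,(l,d),\ (m,d),\ (r,d)
\]
of the stack. For a right step with new vertex $x$, we reach the next such face
by crossing the $n$--simplex obtained by adding $(x,d)$. For a left step we
cross, in turn,
\[
(x,0),\dots,(x,c),\ (l,c),\dots,(l,d),\ (m,d),\ (r,d)\qquad(c=0,\dots,d).
\]
This gives a path $\sigma_1,\sigma_2,\dots$ of lifted $n$--simplices in distinct
$G$--orbits, the \emph{standard ray}. Let $z_k=(x,c)$ be the vertex added in
$\sigma_k$. The earlier vertices over $x$ all lie in $\sigma_k$, so (b) shows that
for large $k$ the vertex $z_k$ differs, as an element of $\cL$, from all earlier
vertices. We discard an initial segment so that this holds for all $k$. When
$n=3$, we use a second copy of the ray over the other point of $\bd\Theta$.

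\subsection{New classes}\label{fresh}
\emph{Let $Q$ be a finite set of lifted vertices, containing no pair of partners
and no two auxiliary vertices in the same orbit. Let $C$ be a finite set of
classes. Then for all large $k$, the classes
\[
[z_k,y],\qquad y\in\big(Q\cup\{z_i:i<k\}\big)\setminus\sigma_k,
\]
are distinct, non-trivial and outside $\Lambda\cup C$.}

To prove this, write $z_k=(x,c)$, with $x$ the new vertex of $P_{j+1}$. All
bounded quantities below are bounded independently of $k$ and $y$. First let
$y=v_b\in\cL$. If $y$ is a vertex of the standard ray, let $\eta$ be the height
of its first coordinate, and otherwise let $\eta=3b$. For large $k$ we have
$\eta\in I_j$, and
\[
3(\ell(z_k)-b)=h(x)-\eta+O(1).
\]
By (b), these numbers all have the same sign and tend uniformly to infinity in
absolute value. So by (G1) the classes are distinct, non-trivial and outside
$C$.

Suppose that $[z_k,y]\in\Lambda$. Then $|h(x)-\eta|$ is within a bounded distance
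of a Fibonacci number. It lies in $[F_{j+1},F_{j+3}]$, so $\eta$ is within a
bounded distance of $h(l)$, $h(m)$ or $h(r)$. By (b) and (c), the distances of
these three heights from $0$, and from the heights of all other vertices of the
$P_i$, tend to infinity with $j$. So $y$ is a vertex of the ray over $l$, $m$ or
$r$. As $y\notin\sigma_k$, (c) leaves only the possibility that the step is a
left step and $y=(l,c')$ with $c'<c$. Here $l-x=e_{j+1}$, so $(*)$ applies to this
pair. But the pair does not satisfy \eqref{eq:edge} in either order, and so its
class is not in $\Lambda$, a contradiction.

For the finitely many ideal $y\notin\cL$, the classes are eventually non-linear
and outside $C$ by (G2). They are eventually distinct because there are no
partners. Finally, for auxiliary $y$ the class $[v_a,y]$ determines both the
orbit of $y$ and the integer $a$. This proves the claim.

\subsection{The induction}
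We modify $\tri_\infty$ by finitely many coning operations, never removing an
edge of the stack, and preserving the following properties.
\begin{enumerate}
\item[(I1)] The edges have distinct non-trivial classes, and only the edges of
the stack have classes in $\Lambda$.
\item[(I2)] There is no loop at an auxiliary vertex, and at most one edge between
two auxiliary vertices.
\item[(I3)] There is a set $\cH$ consisting of one lift of each $n$--simplex. It
contains a tail of each standard ray, and over each component of the dual graph
it is connected through facets.
\item[(I4)] No two vertices of a simplex in $\cH$ are partners, nor are any two
neighbours of an auxiliary vertex of such a simplex.
\end{enumerate}
To obtain (I3) initially, extend the image of each standard ray to a spanning
tree of its component, and lift. The other properties were shown in
\S\ref{initial}. At each stage, the edges have only finitely many classes outside
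$\Lambda$, and we take these as the set $C$ in \S\ref{fresh}.

\subsection{Cleaning a ray}\label{clean}
A \emph{ray from $f_0$} is a sequence $f_0,\tau_1,f_1,\tau_2,\dots$ with the
following properties. The $\tau_i$ are distinct members of $\cH$ and eventually
form a tail of a standard ray. The faces $f_{i-1}$ and $f_i$ are distinct facets
of $\tau_i$. The \emph{new vertex} $y_i$ of $\tau_i$, opposite $f_{i-1}$, differs
from all earlier vertices. Finally, all vertices are ideal and no two are
partners.

\emph{Given a ray from $f_0$ and a finite set $Q$ of vertices, we can
retriangulate an initial part of the ray, preserving \textup{(I1)--(I4)}, to
obtain a ray from $f_0$ whose new vertices all lie in $\cL\setminus Q$.}

Give the vertices of $f_0$ distinct colours, and give $y_i$ the colour of the
vertex of $f_{i-1}$ that it replaces in $f_i$. By (c), each colour occurs
infinitely often. Fix a colour and take $y_j$ of that colour with $j$ large. Cone
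the ball
\[
B_j=\tau_1\cup_{f_1}\tau_2\cup\dots\cup_{f_{j-1}}\tau_j
\]
from $y_j$. No edge is removed, and the new edges join $y_j$ to the vertices of
$B_j$ outside $\tau_j$. So \S\ref{fresh} gives (I1). The other properties persist
when we replace $\tau_1,\dots,\tau_j$ in $\cH$ by the new simplices of $B_j$.

For each $i<j$ such that $y_i$ does not have the chosen colour, let $\varphi_i$ be
the facet of $\tau_i$ omitting that colour. It lies in $\bd B_j$. The simplex
$y_j*f_0$, followed by the $y_j*\varphi_i$ in order and then by
$\tau_{j+1},\tau_{j+2},\dots$, forms a ray from $f_0$. Its successive facets are
the $f_i$ with the vertex of the chosen colour replaced by $y_j$, up to $f_j$. Its
new vertices are the old ones, except for the $y_i$ of the chosen colour with
$i<j$. Only finitely many new vertices lie outside $\cL\setminus Q$, so doing this
once for each colour proves the claim.

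\subsection{Removing an auxiliary vertex}
Suppose that an auxiliary vertex remains. By (I3), there is a path in $\cH$ from
a tail of a standard ray to a simplex with an auxiliary vertex. Take a shortest
one. It leaves the tail through a facet $f$ of some $\sigma_k$, and
$\sigma_k,\sigma_{k+1},\dots$ is a ray from $f$.

Let $y*f$ be the next simplex of the path. If $y$ is ideal, clean the ray with
$Q=\{y\}$. This leaves the rest of the path untouched. By (I4), putting $y*f$ in
front gives a ray from the next facet crossed by the path. Continuing, we arrive
at a ray from a facet $f$ whose other side is a simplex $w*f\in\cH$ with $w$
auxiliary.

Clean this ray once more, with $Q$ the set of neighbours of $w$. By (I2), the
star of $w$ is a cone $w*\Sigma$ on a triangulated sphere, and its interior
embeds in the quotient. By (I1), the vertices of $\Sigma$ are distinct lifted
vertices. Hence
\[
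B=B_j\cup_f(w*\Sigma)
\]
is a ball with embedded interior and with distinct lifted vertices. Cone $B$
from $z=y_j$, for large $j$. This removes $w$. The new edges join $z$ to the
vertices of $\bd B$ outside $\tau_j$. By (I2) and (I4) we may apply
\S\ref{fresh}, and so (I1) is preserved. Clearly (I2) is preserved.

The new simplices have the form $z*\varphi$, and are of two kinds. If
$\varphi\subset\bd B_j$, put $z*\varphi$ in $\cH$. These facets $\varphi$ fill the
complement in $\bd B_j$ of two disjoint balls, namely $f$ and the star of $z$. So
the simplices of this first kind are connected through facets. If
$\varphi\subset\Sigma$ and $g(w*\varphi)$ was in $\cH$, replace it by
$g(z*\varphi)$. Any remaining or replaced member of $\cH$ that was adjacent to
$B_j$ or to $w*f$ is now adjacent to a simplex of the first kind, and all other
adjacencies persist. This gives (I3).

Simplices of the first kind have their vertices on the ray, and so satisfy (I4).
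Among the other sets of vertices mentioned in (I4), finitely many change. By
(I2), each changes by the substitution of $gz$ for a single vertex $gw$, where
$g$ does not depend on $j$. Each vertex has finitely many partners, so (I4) holds
if $j$ is large.

After finitely many repetitions, no auxiliary vertex remains. Only finitely many
simplices of $\tri_\infty$ were involved, so the same operations can be performed
in $\tri_D$ for large $D$. The edges of $E_D$ have distinct non-trivial classes
in $\Lambda$, so (I1) shows that the resulting ideal triangulation of $M$ is
strongly essential.
\end{proof}

\begin{Thm}\label{thm:closed}
Let $M$ be a closed $n$--manifold, $n\ge3$, whose fundamental group has an element
of infinite order. Then $M$ has a strongly essential one-vertex triangulation.
\end{Thm}

\begin{proof}
Let $t$ be the square of such an element. Remove a ball, so that $\Delta=G$, and
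take $v=1$. Conditions (G1) and (G2) are immediate.

Suppose that $y,y'$ are partners. Then $y'=t^ay^{-1}t^a$ for at least two values
of $a$, and so $yt^ky^{-1}=t^{-k}$ for some $k\neq0$. It follows that
$t^ay^{-1}t^a$ is periodic in $a$, and hence $y$ has finitely many partners. For
one of these values of $a$, put $s=t^{-a}y$, so that $y^{-1}y'=s^{-2}$. If $[y,y']$
is linear, then $s^2=t^b$ for some $b$. Now $s$ both centralises and inverts
$t^{bk}$, which forces $b=0$ and $y=y'$. This contradiction proves (G3).
\end{proof}

\section{Convex hulls}

The next result is essentially known. The argument is the one used for constant
curvature in \cite{HRST}, and for lens spaces see \cite{An,Gu}. We include it in
order to identify the cases in which it applies. We write $S^3=L(1,1)$.

\begin{Thm}\label{thm:hull}
A closed 3--manifold $M$ with finite fundamental group, not homeomorphic to any
$L(p,1)$, has a strongly essential one-vertex triangulation.
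\end{Thm}

\begin{proof}
Write $M=S^3/G$ with $G\subset SO(4)$. We claim that some orbit spans $\R^4$. If
$\R^4$ is irreducible, any orbit does. Otherwise $G$ acts freely on a sphere of
dimension at most one, and so is cyclic. Then $M=L(p,q)$ with
$q\not\equiv\pm1\bmod p$. So $\R^4$ is the sum of two non-isomorphic irreducible
planes, and the orbit of a point outside both planes spans.

The barycentre of the orbit is fixed by $G$, and hence is the origin. So its
convex hull $P$ contains the origin in its interior, and $\bd P/G\cong M$. No
non-trivial element preserves a proper face, since it would fix the barycentre of
that face.

Equivariantly, cone each 3--face from one of its vertices, using a fan of
diagonals on each of its polygons. A polygon now carries two fans, one from each
side. Let $b$ be the apex of the second. Starting from the first, repeatedly flip
a diagonal opposite $b$ in a triangle containing $b$. Each flip creates a new
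diagonal at $b$, and the process ends with the second fan. Insert a layered
tetrahedron for each flip. We obtain a $G$--invariant triangulation of $S^3$, with
one orbit of vertices, whose 1--skeleton has no loops or multiple edges. Its
quotient is strongly essential.
\end{proof}

\section{Signatures}

\begin{Thm}\label{thm:lens}
The lens space $L(p,1)$, $p\ge1$, has a strongly essential one-vertex
triangulation if and only if $p=4$.
\end{Thm}

We use the invariant $\rho(Y,\alpha)$ of a closed oriented 3--manifold $Y$ with a
character $\alpha\colon\pi_1(Y)\to U(1)$, in the manner of Casson and Gordon
\cite{CG}. We need the following facts from \cite[\S2]{APS}. If $\alpha$ extends
over a compact oriented 4--manifold $V$ with boundary $Y$, possibly disconnected,
then
\begin{equation}\label{eq:aps}
\rho(Y,\alpha)=\sign(V)-\sign_\alpha(V).
\end{equation}
If $Y$ is the quotient of $S^3$ by the rotation $(\xi,\xi^q)$ of $\C^2$, where
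$\xi=e^{2\pi i/r}$, and $\alpha$ takes this rotation to $\xi$, then
\begin{equation}\label{eq:cot}
\rho(Y,\alpha^j)=\pm\frac1r\sum_{k=1}^{r-1}
\cot\frac{\pi k}r\,\cot\frac{\pi kq}r\,(\xi^{jk}-1),
\end{equation}
with a sign independent of $j$. The next lemma is a form of the standard bound on
the jumps of a signature function; compare \cite{Ne}.

\begin{Lem}\label{lem:variation}
Suppose that $Y$ is connected, and that a map $Y\to S^1$ with regular fibre $F$
induces a surjection $\phi\colon\pi_1(Y)\to\Z$. If $\omega_j=e^{i\theta_j}$ with
$0=\theta_0<\dots<\theta_m<\pi$, then
\[
\sum_{j=0}^{m-1}\big|\rho(Y,\omega_{j+1}^\phi)-\rho(Y,\omega_j^\phi)\big|\le b_1(F).
\]
\end{Lem}

\begin{proof}
The oriented bordism group $\Omega_3(S^1)$ vanishes. So $\phi$ extends over some
$V$ with $\bd V=Y$, and after surgery $\pi_1(V)=\Z$. Take coefficients in the
principal ideal domain $R=\Q[s^{\pm1}]$. Since $H_1(V;R)=H_1(V,Y;R)=0$, duality
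shows that $H_2(V;R)$ is free and that its Hermitian intersection matrix $H(s)$
presents $H_1(Y;R)$. By universal coefficients, the signature twisted by
$\omega^\phi$ is $\sign H(\omega)$ for every $\omega\in U(1)$.

Let $f(s)$ be the order of the torsion submodule of $H_1(Y;R)$. The nullity of
$H(\omega)$ exceeds its generic value by at most the multiplicity of $\omega$ as
a root of $f$. This multiplicity therefore bounds the difference between
$\sign H(\omega)$ and its values at nearby points. Non-real roots occur in
conjugate pairs, so the sum in the statement is at most $\deg f$.

In the Mayer--Vietoris sequence
\[
H_1(F)\otimes R\to H_1(Y\setminus F)\otimes R\to H_1(Y;R)\to H_0(F)\otimes R,
\]
the last module is free and the first map is linear in $s$. So $f$ divides a
non-zero minor of degree at most $b_1(F)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lens}]
The one-tetrahedron triangulation of $L(4,1)$ has two edges, representing $1$ and
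$2$ in $\Z/4$ \cite[\S2]{JRT}. So it is strongly essential.

Conversely, suppose that $L(p,1)$ has a strongly essential triangulation with $N$
tetrahedra. It has $N+1$ edges, whence
\[
N\le\lfloor p/2\rfloor-1.
\]
This excludes $p\le3$. For even $p\ge4$, every triangulation has at least $p-3$
tetrahedra \cite[Theorem~1]{JRT}, and so $p=4$. It remains to exclude $p=2m+1$
with $m\ge2$.

\subsection{An alternating sum}
For a sequence $(a_j)$, write
\[
\Alt(a_j)=\sum_{j=0}^{m-1}(-1)^j(a_{j+1}-a_j).
\]
For $M=L(p,1)$, formula \eqref{eq:cot} gives the familiar values
$\rho(M,\alpha^k)=2k(p-k)/p-1$ for $0<k<p$, with a suitable orientation. Let
$\chi=\alpha^{m+1}$, a faithful character of $G=\pi_1(M)$. Then
$\rho(M,\chi^0)=0$, and for $0<j\le m$,
\[
\rho(M,\chi^j)+1=
\begin{cases}
j(2p-j)/2p& j\text{ even},\\
(p^2-j^2)/2p& j\text{ odd}.
\end{cases}
\]
The $j$th term of the alternating sum is thus $(1+(-1)^j/p)(m-j)$, except that
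$1$ is subtracted when $j=0$. Hence
\begin{equation}\label{eq:lower}
\Alt\rho(M,\chi^j)\ge\tfrac12m(m+1)-1 .
\end{equation}
We will obtain a smaller upper bound from the triangulation.

\subsection{A link}
Lift the triangulation to $S^3$. Since $p$ is odd, its 1--skeleton has no loops or
multiple edges. Send the vertex $gv$ to $\chi(g)\in\C$ and extend affinely over
the simplices, to obtain an equivariant map $u\colon S^3\to\C$. No edge meets
$u^{-1}(0)$, so $K=u^{-1}(0)$ is an invariant link, oriented and framed by $u$. It
meets each tetrahedron in at most one arc, and so has at most $N\le m-1$ orbits
of components.

The map $(u/|u|)^p$ descends to $(S^3\setminus K)/G$. It induces a homomorphism
$\phi$ to $\Z$ with $\chi=\zeta^\phi$, where $\zeta=e^{2\pi i/p}$. In particular,
$K$ is non-empty. As $\phi$ is onto modulo $p$ and takes a meridian to $\pm p$, it
is onto.

Take a line through $0$ that misses the $p$th roots of unity. The preimages of
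its two rays are Seifert surfaces $F_+$ and $F_-$ for $K$, possibly disconnected.
Their union $\Sigma$ bounds the preimage of a half-plane containing exactly $m$
of the roots. This preimage deformation retracts to the subcomplex $A$ spanned by
the corresponding $m$ vertices. Write $g(\cdot)$ for the sum of the genera of the
components of a surface. By Alexander duality, $g(\Sigma)=b_1(A)$, and this is at
most the first Betti number of the complete graph on $m$ vertices.

Let $\Gamma$ be the bipartite graph with a vertex for each component of $F_+$ or
$F_-$, and an edge for each component of $K$. Then
$g(\Sigma)=g(F_+)+g(F_-)+b_1(\Gamma)$. The boundary of each component of $F_\pm$
lies in the kernel of the linking matrix $J$ of $K$, as one sees by pushing $K$
off along a third ray. These vectors span the cut space of $\Gamma$, which has
codimension $b_1(\Gamma)$. Therefore
\begin{equation}\label{eq:genus}
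g(F_+)+g(F_-)+\rank J\le\tfrac12(m-1)(m-2).
\end{equation}

\subsection{Surgery}
Attach 2--handles to $B^4$ along the framed link $K$, obtaining $W$ with
intersection matrix $J$. The action of $G$ extends linearly over $B^4$ and over
the handles. Indeed, a component of $K$ has a neighbourhood $S^1\times B^2$ on
which $u$ is the second projection. Its stabiliser rotates $S^1$ freely and
rotates $B^2$ by $\chi$. So the action on $W$ is free away from the centres of
$B^4$ and of the handles.

Delete invariant balls about these centres and take the quotient. This gives a
4--manifold $V$ over which $\chi$ extends. Up to orientations, its boundary
consists of $M$, the manifold $Y=\bd W/G$, and at most $m-1$ lens spaces or
spheres $L_i$. By \eqref{eq:aps},
\begin{equation}\label{eq:three}
|\Alt\rho(M,\chi^j)|\le|\Alt\rho(Y,\chi^j)|+|\Alt\sign_{\chi^j}(V)|
+\sum_i|\Alt\rho(L_i,\chi^j)|.
\end{equation}

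The map $(u/|u|)^p$ extends over $Y$. Each of $F_+$ and $F_-$, capped off with
discs, projects homeomorphically to a regular fibre. Applying
Lemma~\ref{lem:variation} to the one of smaller genus bounds the first term on the
right of \eqref{eq:three} by $g(F_+)+g(F_-)$.

The number $\sign_{\chi^j}(V)$ is the signature of $J$ on the corresponding
eigenspace of $G$ in $H_2(W;\C)$. If $r_j$ is the rank of $J$ on that eigenspace,
then $r_j=r_{p-j}$. So the second term is at most
$r_0+2(r_1+\dots+r_m)=\rank J$.

Finally, the restriction of $\chi$ to $L_i$ is the rotation of one coordinate
plane, so \eqref{eq:cot} applies with $\alpha=\chi$. Since
$\cot(\pi k/r)(\xi^k-1)=i(\xi^k+1)$, we have
\[
\rho(L_i,\chi^{j+1})-\rho(L_i,\chi^j)=\pm(s_j+s_{j+1}),\qquad
s_j=\frac ir\sum_{k=1}^{r-1}\cot\frac{\pi kq}r\,\xi^{jk}.
\]
The finite Fourier expansion of the sawtooth function \cite{RG} gives $s_j=0$ if
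$r\mid j$, and otherwise $s_j=2\{jq^*/r\}-1$. Here $qq^*\equiv1\bmod r$ and braces
denote the fractional part. The alternating sum telescopes, so
$|\Alt\rho(L_i,\chi^j)|=|s_m|<1$.

Combining these estimates with \eqref{eq:genus} gives
\[
|\Alt\rho(M,\chi^j)|\le\tfrac12(m-1)(m-2)+(m-1)=\tfrac12m(m-1).
\]
Since $m\ge2$, this contradicts \eqref{eq:lower}.
\end{proof}

\begin{Thm}\label{thm:main}
A closed connected 3--manifold has a strongly essential one-vertex triangulation
if and only if it is not homeomorphic to $S^3$ or to $L(p,1)$ with $p\ge2$ and
$p\ne4$.

It has an essential one-vertex triangulation if and only if it is not $S^3$,
$\R P^3$ or $L(3,1)$.
\end{Thm}

\begin{proof}
An infinite fundamental group of a closed orientable 3--manifold is a non-trivial
free product or is torsion-free. Passing to the orientable cover, we see that
Theorem~\ref{thm:closed} applies whenever the fundamental group is infinite.
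Theorems~\ref{thm:hull} and~\ref{thm:lens} complete the proof of the first
statement.

A tetrahedron of an essential triangulation lifts to one with four distinct
vertices, so the group has order at least four. For $p\ge4$, the minimal layered
triangulation of $L(p,1)$ is essential, since its edges represent $1,\dots,p-2$
\cite[\S2]{JRT}.
\end{proof}

\begin{Rem}
The theorem on closed manifolds of constant curvature in the arXiv version of
\cite{HRST} is stated for all spherical manifolds of diameter less than $\pi$. This
includes the round $L(p,1)$ for $p\ge2$, whose orbits lie on great circles.
Theorem~\ref{thm:main} shows that these must be excluded when $p\ne4$.
\end{Rem}

\section{Trees and hyperbolic spaces}

To apply Theorem~\ref{thm:generic} to other boundaries, we find generic elements
geometrically.

\begin{Lem}\label{lem:axis}
Let $G$ act isometrically on $X$, a simplicial tree or a hyperbolic space $\HH^k$.
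Let $B_y\subset X$, $y\in\Delta$, be non-empty closed convex sets with
$gB_y=B_{gy}$. Suppose that $t\in G$ translates along an axis $A$, and that
\begin{enumerate}
\item no $B_y$ accumulates at an endpoint of $A$;
\item for some $R,\epsilon>0$, any element of $G$ moving both ends of a segment of
$A$ of length $R$ by less than $\epsilon$ acts trivially on $\Delta$.
\end{enumerate}
Then for any $v\in\Delta$, some power of $t$ is generic.
\end{Lem}

\begin{proof}
The distance $d(x,y)$ between $B_x$ and $B_y$ depends only on $[x,y]$. By (1), for
fixed $y$ we have $d(v_a,y)=\lambda|a|+O(1)$, where $\lambda$ is the translation
length. So (G1) holds after replacing $t$ by a large even power, and each class
occurs as $[v_a,y]$ only finitely often.

We claim that there are no partners. Suppose that $g_a\{v_a,y\}=\{v_a,y'\}$ for a
sequence of $a$ tending, say, to $+\infty$. Then $g_a$ takes the shortest segment
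from $B_{v_a}$ to $B_y$ onto the shortest segment from $B_{v_a}$ to $B_{y'}$. In
particular, the two have equal length. After applying $t^{-a}$, their initial
points both converge to the projection to $B_v$ of the repelling endpoint of $A$.
Without applying $t^{-a}$, their terminal points remain bounded. So their central
subsegments of length $R$ become arbitrarily close to each other and to $A$.

If $g_a$ fixes $v_a$, it nearly fixes a segment of $A$ of length $R$, and (2) gives
$y'=g_ay=y$. Otherwise it nearly reverses such a segment, and (2) gives
$y'=g_a^2y=y$. This proves the claim, and with it (G3).

Finally, suppose that $[v_a,y]=[v_0,v_{b(a)}]$ for infinitely many $a$. Then
$|b(a)|-|a|$ is bounded. So there is a fixed $c$ with $[v_a,y]=[v_a,v_c]$ for
infinitely many $a$. By the claim $y=v_c$, which proves (G2).
\end{proof}

Condition (2) holds on a tree if the pointwise stabilisers of sufficiently long
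segments are trivial. It holds on $\HH^k$ if the kernel of the action acts
trivially on $\Delta$, the image is discrete, and no non-trivial element of the
image fixes a geodesic pointwise. This is because $t$ acts cocompactly on $A$.

\begin{Coro}
Every non-compact complete hyperbolic $n$--manifold of finite volume, $n\ge3$, has
a strongly essential ideal triangulation.
\end{Coro}

\begin{proof}
Take the $B_y$ to be horoballs at the cusps and $t$ to be any loxodromic element.
Its fixed points are not parabolic fixed points, so Lemma~\ref{lem:axis} and
Theorem~\ref{thm:generic} apply.
\end{proof}

\begin{Thm}\label{thm:ideal}
Let $M$ be a compact orientable 3--manifold with non-empty boundary and infinite
fundamental group. Then $M$ has a strongly essential ideal triangulation if and
only if it is not a handlebody or an interval bundle over a closed surface.

In particular, if $M$ has an essential ideal triangulation, then it has a strongly
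essential one.
\end{Thm}

\begin{proof}
The excluded manifolds have $|\Delta|\le2$, and so have no essential ideal
triangulation.

For the converse, note that a 1--4 move turns a strongly essential triangulation
of a manifold into one of the same manifold with a further ball removed. So we
may cap off spheres. In view of Theorem~\ref{thm:main}, we may assume that $\bd M$
contains no sphere, or else that $M$ is a handlebody or an interval bundle with
one ball removed.

\subsection{Case 1: no spheres, and all peripheral subgroups have infinite index}
Let $H_y$ be the stabiliser of $y\in\Delta$. It is finitely generated, and infinite
by Poincar\'e duality. We choose $X$ and the $B_y$ as follows.
\begin{enumerate}
\item[(i)] If $G$ is a non-trivial free product, $X$ is its Bass--Serre tree, and
$B_y$ is the fixed vertex or the minimal subtree of $H_y$.
\end{enumerate}
Otherwise $M$ is irreducible with incompressible boundary, and there are three
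possibilities.
\begin{enumerate}
\item[(ii)] The JSJ decomposition along tori is non-trivial. Then $X$ is its
Bass--Serre tree and $B_y$ is the vertex of the piece containing $y$. Segments of
length greater than four have trivial pointwise stabiliser (see \cite{WZ}, and
\cite[\S4]{CS} for manifolds with boundary).
\item[(iii)] $M$ is Seifert fibred. Its base orbifold has a cusped hyperbolic
structure without reflections. Then $X=\HH^2$ and the $B_y$ are horoballs. The
kernel is generated by the fibre, which acts trivially on $\Delta$.
\item[(iv)] The interior of $M$ has a geometrically finite hyperbolic structure,
and the $H_y$ are geometrically finite (see \cite{Ka}). Then $X=\HH^3$, and $B_y$
is a horoball if $y$ covers a torus, and the convex hull of the limit set of $H_y$
otherwise.
\end{enumerate}
Each action is non-elementary, and condition (2) of Lemma~\ref{lem:axis} holds for
every axis. In (ii) and (iii), so does condition (1).

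In (i) and (iv), we must choose $t$ with some care. Call $B_y$ a \emph{hull} if it
is not a vertex or a horoball. In (i) each edge lies in only finitely many hulls,
since $B_y/H_y$ is finite and edge stabilisers are trivial. In (iv) each compact
set meets only finitely many hulls, by geometric finiteness. Since $H_y$ has
infinite index, its limit set $\Omega_y$ is a proper subset of the limit set
$\Omega$ of $G$, and hence is nowhere dense in $\Omega$.

Fix an edge of the tree, or a ball in $\HH^3$ centred on some axis. Pairs of
endpoints of axes are dense in $\Omega\times\Omega$. So there is $t$ whose axis $A$
passes through this edge or ball, and whose endpoints avoid $\Omega_y$ for the
finitely many hulls that also do so. Suppose that an endpoint of $A$ lies in
$\Omega_y$ for some hull $B_y$. Then $t^aB_y$ contains a fixed edge, or meets a
fixed compact set, for infinitely many $a$. So a power of $t$ fixes $y$, and
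$A\subset B_y$. This contradicts the choice of $t$, and condition (1) follows.

In all four situations, Theorem~\ref{thm:generic} now applies.

\subsection{Case 2: the remaining manifolds}
Suppose that $\bd M$ contains no sphere and that some component $S$ carries a
subgroup of finite index. Then $M$ is irreducible. If $S$ is incompressible, $M$ is
an interval bundle \cite[Chapter~10]{He}, which was excluded. Otherwise $M$ is, up
to collars, the characteristic compression body of $S$ \cite{Bo}, since any further
piece would make the index infinite. So we are left with once-punctured interval
bundles, once-punctured handlebodies, and compression bodies that are neither
products nor handlebodies.

A closed surface of non-positive Euler characteristic has a one-vertex
triangulation whose edges are non-trivial and distinct up to inversion in its
fundamental group. To obtain one, add diagonals to the Delaunay decomposition of an
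orbit in the Euclidean or hyperbolic plane. For a punctured interval bundle, put
such a triangulation on the zero section, and cone each side of each triangle to
the boundary. The two further edges at a lifted vertex end on different boundary
components, so this triangulation is strongly essential.

In the other cases, cone off the inner boundary components $S_1,\dots,S_k$ (the
sphere, for a punctured handlebody). The result is a regular neighbourhood of a
graph with at least one edge, whose vertices are the cone points $y_1,\dots,y_k$.
The graph lifts to a tree $X$ with trivial edge stabilisers. We enlarge it to a
complex $P$ by elementary expansions, viewing the link of $y_i$ in $P$ as a subset
of $S_i$. An arc in the complement of this link, joining ends of graph edges,
determines a triangle attached along those edges. A triangular region bounded by
three such arcs determines a tetrahedron attached along three faces. At the other
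corners of the new simplex, the links change only by elementary expansions.

For each $S_i$ other than a sphere, take a one-vertex triangulation as above, with
its vertex at the end of a graph edge and with the rest of the current link inside
one triangle. Add all its edges, and all its other triangles. Then, in every $S_i$,
join the components of the link by a minimal family of arcs between ends of graph
edges. The complement of each link is now a single open disc, and each edge of $P$
lies in a triangle. So the outer boundary, as the boundary of a regular
neighbourhood of $P$, inherits a triangulation with $k$ vertices. Coning it off
gives an ideal triangulation of $M$.

There is one edge from each $y_i$ to the outer cone point. Every other edge lifts
to an edge of $X$, or joins the ends of a path of length two in $X$. The orbit of
such a path determines the two ends of graph edges at its middle vertex. If these
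coincide, it also determines the element of $\pi_1(S_i)$ relating their lifts, up
to inversion. So all classes are distinct and non-trivial.
\end{proof}

\begin{Exa}[Link complements]
The complement of a non-empty link in $S^3$, split or not, has a strongly essential
ideal triangulation if and only if the link is neither the unknot nor the Hopf
link.
\end{Exa}

\end{document}
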